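# The exact range of the Riesz representation theorem for positive operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a monotone complete partially ordered vector space. De Jeu and Jiang gave sufficient conditions on $E$ for positive operators from $C_c(X)$ or $C_0(X)$ into $E$ to be represented by regular Borel measures. We replace these by necessary and sufficient conditions, which involve no norm, no functionals and no lattice operations. The main result is that all positive operators $C_c(X)\to E$ have regular, possibly infinite, representing measures if and only if, from every sequence of nets decreasing to $0$ in $E$, one can choose one term of each so as to obtain an order bounded sequence. For finite measures, we extend Wright's characterisation of the Borel regularity property from vector lattices to all monotone complete spaces. We also solve the problem for each individual second countable $X$.

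## 1. Introduction

Throughout, $X$ is a locally compact Hausdorff space, and $E$ is a partially ordered real vector space that is *monotone complete*: every upward directed set that is bounded above has a supremum.

We use the terminology of [1, 2]. A *measure* is a map $\mu$ from a $\sigma$-algebra into $E^+\cup\{\infty\}$ such that $\mu(\emptyset)=0$ and $\mu(\bigcup_n B_n)=\sup_N\sum_{n\le N}\mu(B_n)$ for disjoint $B_n$. Integrals are the order integrals of [1]. A *Borel measure* is a measure on the Borel sets of $X$ that is finite on compact sets. It is

- *inner regular at $B$* if $\mu(B)=\sup\{\mu(K):K\subseteq B\text{ compact}\}$;
- *outer regular at $B$* if $\mu(B)=\inf\{\mu(V):V\supseteq B\text{ open}\}$;
- *regular* if it is inner regular at all open sets and outer regular at all Borel sets;
- *quasi-regular* if it is inner regular at all open sets and $\mu(B)=\sup\{\mu(B\cap K):K\text{ compact}\}$ for all Borel sets $B$.

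It *represents* a positive linear operator $\pi:C_c(X)\to E$ if $\pi f=\int f\,d\mu$ for all $f\in C_c(X)$. We call $\pi$ *regularly representable* if a regular Borel measure represents it. We call $\pi$ *bounded* if $\{\pi f:0\le f\le1\}$ is bounded above.

### Previous results

The existence of representing measures with weaker regularity properties goes back to Wright [10, 11, 13] and Khurana [6]. The difficulty is regularity. De Jeu and Jiang proved the following.

1. [2, Theorem 4.2] Every positive $\pi$ is regularly representable if $E$ has a norm such that:
   - (N1) nets decreasing to $0$ converge to $0$;
   - (N2) absolutely summable series in $E^+$ have order bounded partial sums;
   - (N3) the norm bounded $\sigma$-order continuous positive functionals determine the order.
2. [2, Theorems 5.4 and 5.6] Suppose that $E$ is *normal*, meaning that the order continuous positive functionals determine the order. Then every bounded positive $\pi$ is regularly representable. Every positive $\pi$ has a quasi-regular representing measure that is regular on each relatively compact open set.
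3. [2, Theorem 6.8] Suppose that $E$ is *quasi-perfect*, meaning that it is normal and that an increasing net in $E^+$ has a supremum whenever all positive functionals are bounded on it. Then every positive operator $C_0(X)\to E$ has a finite regular representing measure.

The recent sequel [3] works with vector lattices under the same hypotheses.

For Dedekind complete *vector lattices* and compact spaces, Wright [14] showed that regularity always holds exactly when $E$ is weakly $(\sigma,\infty)$-distributive. The Baire analogue is in [12]. For such lattices, Panchapagesan and Palled [8] characterised the possibly infinite Baire measures that have regular extensions, by a condition on the individual measure.

I know of no earlier characterisation of the admissible spaces $E$ for infinite measures, even among vector lattices. For finite measures I know of none beyond vector lattices.

### New results

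Write $D\downarrow0$ if $D\subseteq E$ is nonempty and downward directed with infimum $0$. Consider the condition:

> **(K)** If $D_n\downarrow 0$ for $n=1,2,\dots$, then there are $x_n\in D_n$ such that $\{x_n:n\geq 1\}$ is bounded above.

This is a form of the diagonal property that defines Kantorovich's regular $K$-spaces; compare [9, Chapter VI] and [7, §70].

**Theorem A.** *The following are equivalent.*

*(a) For every $X$, every positive operator $C_c(X)\to E$ is regularly representable.*

*(b) The same holds for every $\sigma$-compact $X$.*

*(c) $E$ satisfies* (K).

Conditions (N1) and (N2) imply (K) at once: choose $x_n\in D_n$ with $\|x_n\|\le 2^{-n}$. So Theorem A contains the representation theorem [2, Theorem 4.2], and it shows that (N3) is superfluous.

For finite measures a weaker condition is the right one. The sum of a family in $E^+$ means the supremum of its finite subsums. A *flow on a set $I$* is a family $(e_s)$ in $E^+$, indexed by the finite sequences $s$ in $I$, such that $e_s=\sum_{i\in I}e_{si}$ for all $s$. For a sequence $F=(F_n)$ of finite subsets of $I$, put
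$$e[F]=\inf_n\sum_{s\in F_1\times\dots\times F_n}e_s .$$
The sums decrease with $n$, and $e[F]$ increases with $F$. The flow is *tight* if $\sup_Fe[F]=e_\emptyset$.

> **(T)** Every flow in $E$ is tight.

A complete Boolean algebra $\mathfrak A$ is *weakly $(\sigma,\infty)$-distributive* if $\sup\{\bigwedge_na_n:a_n\in A_n\}=1$ whenever $A_1,A_2,\dots$ are upward directed subsets with supremum $1$. We say that $\mathfrak A$ is *$E$-measured* if there is a finitely additive map $m:\mathfrak A\to E^+$ that vanishes only at $0$ and preserves suprema of upward directed sets.

**Theorem B.** *The following are equivalent.*

*(a) For every $X$, every bounded positive operator $C_c(X)\to E$ is regularly representable.*

*(b) For every compact $X$, every positive operator $C(X)\to E$ is regularly representable.*

*(c) $E$ satisfies* (T).

*(d) Every $E$-measured complete Boolean algebra is weakly $(\sigma,\infty)$-distributive.*

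*If these hold, then the quasi-regular representing measure of any positive operator $C_c(X)\to E$ is inner regular at all Borel sets, and it is regular on every open set of finite measure.*

Let $(\mathrm K_\sigma)$ be (K) restricted to decreasing sequences $D_n$. Let $(\mathrm T_\sigma)$ be (T) restricted to flows on $\mathbb N=\{1,2,\dots\}$.

**Theorem C.** *Fix a second countable $X$, and let $X'$ be its set of non-isolated points. The statement "every positive operator $C_c(X)\to E$ is regularly representable"*

*(i) is equivalent to $(\mathrm K_\sigma)$ if $X'$ is not compact;*

*(ii) is equivalent to $(\mathrm T_\sigma)$ if $X'$ is compact and uncountable;*

*(iii) is true for every $E$ if $X'$ is compact and countable.*

For operators on $C_0(X)$ the relevant condition is:

> **(L)** If $(e_i)_{i\in I}\subseteq E^+$ and $\sum_i c_ie_i<\infty$ for every $c\in c_0(I)^+$, then $\sum_i e_i<\infty$.

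**Theorem D.** *(i) Every positive operator $C_0(X)\to E$ is represented, on all of $C_0(X)$, by a unique quasi-regular Borel measure.*

*(ii) This measure is finite, for all $X$ and all operators, if and only if $E$ satisfies* (L).

*(iii) All positive operators $C_0(X)\to E$, for all $X$, have finite regular representing measures if and only if $E$ satisfies* (L) *and* (T).

Section 7 shows that these theorems strictly extend results 1–3 above. It also gives an explicit positive operator $C_c(\mathbb R)\to L^\infty[0,1]$ that is not regularly representable.

## 2. The quasi-regular representing measure

We use the following elementary facts; see [1].

- Upward directed subsets of $E^+\cup\{\infty\}$ have suprema, and these commute with addition and with each other. Hence sums can be regrouped freely, and the setwise supremum of an upward directed family of measures is a measure.
- A family in $E^+$ is called *summable* if its sum is finite. Its tails $\sum_{i\notin G}e_i$, for $G$ finite, then decrease to $0$.
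- $E$ is Archimedean: $u/n\downarrow0$ for $u\in E^+$.
- Measures are countably subadditive and continuous along increasing sequences. Finite measures are also continuous along decreasing sequences. The monotone convergence theorem holds.

For $f\in C_c(X)$ with $0\le f\le1$, write $f\prec V$ if $\operatorname{supp}f\subseteq V$, and $K\prec f$ if $f=1$ on $K$. Let $\Upsilon$ be the family of relatively compact open sets.

**Lemma 2.1.** *Let $\mu$ be a Borel measure that represents $\pi$ and is inner regular at open sets. For $V$ open and $K$ compact,*
$$\mu(V)=\sup\{\pi f:f\prec V\},\qquad \mu(K)=\inf\{\pi f:K\prec f\}.\tag{1}$$
*Two such measures agree on all Borel subsets of every open set of finite measure.*

*Proof.* If $K\subseteq V$, Urysohn's lemma gives $f$ with $K\prec f\prec V$, and then $\mu(K)\le\pi f\le\mu(V)$. The first formula follows.

For the second, choose $U\in\Upsilon$ containing $K$. Inner regularity at $U\setminus K$ gives $\mu(K)=\inf_L\mu(U\setminus L)$, where $L$ ranges over the compact subsets of $U\setminus K$. Now take $K\prec f\prec U\setminus L$.

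The last assertion follows from (1) and Dynkin's lemma. ∎

In particular, $\pi$ has at most one regular and at most one quasi-regular representing measure. All the measures in Theorems A–D satisfy (1).

The next result is essentially known [6, 11, 13]. We include a short proof, based on Wright's idea of working modulo meagre sets.

**Proposition 2.2.** *Every positive operator $\pi:C_c(X)\to E$ has a unique quasi-regular representing measure $\mu_\pi$. It is finite if and only if $\pi$ is bounded.*

*Proof.* By Lemma 2.1, only existence needs proof.

*The bounded case.* Suppose that $\pi f\le u$ for all $f\prec X$. We may assume $u\neq0$. The space $E_u=\bigcup_nn[-u,u]$ is Archimedean and has order unit $u$. Its Dedekind completion is therefore a space $C(S)$, with $S$ compact Hausdorff and $u$ corresponding to $1$. The embedding $j:E_u\to C(S)$ is linear and bipositive, and it preserves existing suprema (see [4, 9]).

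Write $g\sim h$ if two functions on $S$ agree off a meagre set. By Baire's theorem, an inequality between continuous functions that holds off a meagre set holds everywhere. If $g=\sup_\lambda g_\lambda$ in $C(S)$, then $g$ agrees with the pointwise supremum off a meagre set. Indeed, each closed set $\bigcap_\lambda\{g-g_\lambda\ge1/n\}$ has empty interior, since otherwise subtracting a bump function from $g$ would give a smaller upper bound.

For $t\in S$, let $\nu_t$ be the scalar regular measure representing $f\mapsto(j\pi f)(t)$, and put $h_B(t)=\nu_t(B)$. Let $\mathcal D$ be the class of Borel sets $B$ for which there is an element $\mu(B)\in[0,u]$ with $j\mu(B)\sim h_B$. This element is unique.

By the preceding paragraph, $\mathcal D$ contains every open set $V$, with $\mu(V)=\sup\{\pi f:f\prec V\}$. For the same reason, $\mathcal D$ is closed under increasing countable unions, with $\mu(\bigcup B_n)=\sup\mu(B_n)$. It is also closed under proper differences, with $\mu(B\setminus A)=\mu(B)-\mu(A)$. By Dynkin's lemma, $\mathcal D$ contains all Borel sets, and $\mu$ is a finite measure.

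If $f\in C_c(X)^+$ and $\varphi\le f\le\psi$ with $\varphi,\psi$ nonnegative simple Borel functions, then
$$\int\varphi\,d\mu\le\pi f\le\int\psi\,d\mu,$$
because these inequalities hold off a meagre set after $j$ is applied. Taking $\psi=\varphi+\varepsilon$ gives $\pm(\pi f-\int f\,d\mu)\le\varepsilon u$ for every $\varepsilon>0$. So $\mu$ represents $\pi$. For $f\prec V$ we have $\pi f\le\mu(\operatorname{supp}f)$, so $\mu$ is inner regular at open sets.

*The general case.* For $U\in\Upsilon$, the restriction of $\pi$ to $C_c(U)$ is bounded by $\pi g$, where $\overline U\prec g$. Let $\mu_U$ be the measure on $U$ just constructed. By Lemma 2.1, $\mu_W$ extends $\mu_U$ when $U\subseteq W$. Hence
$$\mu_\pi(B)=\sup_{U\in\Upsilon}\mu_U(B\cap U)$$
is a directed supremum of measures, and it extends every $\mu_U$. Every compact set lies in some $U\in\Upsilon$. It follows that $\mu_\pi$ is a quasi-regular Borel measure representing $\pi$. ∎

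## 3. Finite measures: proof of Theorem B

The lattice operations that $E$ lacks can be found among the order projections of the cone of measures. That such projections commute is familiar from the theory of the ideal centre [15].

**Lemma 3.1.** *Let $\mu$ be a finite measure on a $\sigma$-algebra $\Sigma$ of subsets of $X$. Then there are an $E$-measured complete Boolean algebra $(\mathfrak A,m)$ and a Boolean $\sigma$-homomorphism $B\mapsto[B]$ from $\Sigma$ to $\mathfrak A$ such that $m([B])=\mu(B)$.*

*Proof.* Let $M$ be the cone of finite $E^+$-valued measures on $\Sigma$, ordered setwise. If $\nu\le\nu'$ in $M$, then $\nu'-\nu\in M$. So additive maps $M\to M$ are monotone.

Let $\mathfrak P$ be the set of additive maps $P:M\to M$ with $P^2=P$ and $P\nu\le\nu$ for all $\nu$. If $P\in\mathfrak P$, then $P'=\mathrm{id}-P$ lies in $\mathfrak P$, and $PP'=P'P=0$. For $P,Q\in\mathfrak P$,
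$$P'QP\nu\le P'P\nu=0,\qquad PQP'\nu\le PP'\nu=0 .$$
Hence $QP=PQP=PQ$. Thus $\mathfrak P$ is a family of commuting idempotents closed under products and complements. It is therefore a Boolean algebra, with $P\wedge Q=PQ$.

Its order is the pointwise order. Indeed, if $P=PQ$, then $P\nu\le Q\nu$ for all $\nu$. Conversely, if $P\nu\le Q\nu$ for all $\nu$, then $PQ'\nu\le QQ'\nu=0$, so $P=PQ$.

Let $(P_\lambda)$ be an increasing net in $\mathfrak P$, and define $P\nu=\sup_\lambda P_\lambda\nu$ setwise. Then $P:M\to M$ is additive and $P\nu\le\nu$. For every $\lambda$ we have $P\nu\ge P^2\nu\ge P_\lambda^2\nu=P_\lambda\nu$, so $P^2=P$. Hence $\mathfrak P$ is complete, and directed suprema in it are computed pointwise.

It follows that $m(P)=(P\mu)(X)$ is finitely additive and preserves directed suprema. Put $P_B\nu=\nu(B\cap\,\cdot\,)$. Then $B\mapsto P_B$ is a $\sigma$-homomorphism with $m(P_B)=\mu(B)$.

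The $m$-null elements of $\mathfrak P$ form an upward directed set, so their supremum $N$ is null. Take $\mathfrak A=\{P\in\mathfrak P:P\le N'\}$ and $[B]=P_BN'$. ∎

For an infinite discrete set $I$, let $Y_I=I\cup\{*\}$ be its one-point compactification.

**Lemma 3.2.** *If every positive operator $C(Y_I^{\mathbb N})\to E$ is regularly representable, then every flow on $I$ is tight.*

*Proof.* Let $(e_s)$ be a flow and put $Z=Y_I^{\mathbb N}$. A locally constant function $g\ge0$ on $Z$ depends only on the first $n$ coordinates, for some $n$. Put
$$\pi_0g=\sum_{s\in I^n}g(s)e_s.$$
By the flow identity, this does not depend on $n$. It defines a positive operator on the locally constant functions, with $\pi_01=e_\emptyset$. These functions form a uniformly dense sublattice of $C(Z)$.

For $f\in C(Z)$, put $\pi f=\sup\{\pi_0g:g\le f,\ g\text{ locally constant}\}$. If $g\le f\le g+\varepsilon$, then $\pi_0g\le\pi f\le\pi_0g+\varepsilon e_\emptyset$. Since $E$ is Archimedean, $\pi$ is a positive linear extension of $\pi_0$.

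Let $\mu$ be its regular representing measure. The clopen cylinder determined by $s\in I^n$ has measure $e_s$. The union of these cylinders over $s\in I^n$ is open, and its measure is at least $\sum_{s\in I^n}e_s=e_\emptyset=\mu(Z)$. Therefore $Z\setminus I^{\mathbb N}$ is a countable union of null sets. Outer regularity at this set gives
$$e_\emptyset=\sup\{\mu(K):K\subseteq I^{\mathbb N}\text{ compact}\}.$$
Each such $K$ has finite coordinate projections $F_n$, and $\mu(K)\le\mu(\prod_nF_n)=e[F]$. ∎

**Proof of Theorem B.** The implication (a)⇒(b) is trivial. Lemma 3.2 gives (b)⇒(c), since flows on finite sets are always tight.

(c)⇒(d). Let $(\mathfrak A,m)$ be $E$-measured, and let each $A_n\subseteq\mathfrak A$ be upward directed with supremum $1$. Choose a maximal disjoint family $(p_{n,i})_i$ of nonzero elements, each below a member of $A_n$. By maximality its supremum is $1$. Adding zeros, we may use one index set $I$ for all $n$. Then
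$$e_s=m(p_{1,s_1}\wedge\dots\wedge p_{n,s_n}),\qquad e_\emptyset=m(1),$$
is a flow. Moreover $e[F]=m(b_F)$, where $b_F=\bigwedge_n\bigvee_{i\in F_n}p_{n,i}$.

Tightness gives $m(\sup_Fb_F)=m(1)$, and hence $\sup_Fb_F=1$. Since $A_n$ is directed, each $b_F$ lies below some $\bigwedge_na_n$ with $a_n\in A_n$. This proves (d).

(d)⇒(a). We show that a finite Borel measure $\mu$ that is inner regular at open sets is inner and outer regular at all Borel sets. Applied to $\mu_\pi$, this gives (a).

Take $(\mathfrak A,m)$ from Lemma 3.1. Since $m$ preserves directed suprema and vanishes only at $0$, the measure $\mu$ is inner regular at $B$ exactly when
$$[B]=\sup\{[K]:K\subseteq B\text{ compact}\}.$$
Let $\mathcal R$ be the class of such Borel sets. It contains the open sets and is closed under countable unions. It contains each closed set $C$, because $[C]=[C]\wedge\sup_K[K]=\sup_K[C\cap K]$.

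Let $B=\bigcap_nB_n$ with $B_n\in\mathcal R$. The sets
$$A_n=\{[K]\vee[X\setminus B_n]:K\subseteq B_n\text{ compact}\}$$
are upward directed with supremum $1$. Apply weak distributivity and take the meet with $[B]$. This gives
$$[B]=\sup\Big\{\Big[\bigcap_nK_n\Big]:K_n\subseteq B_n\text{ compact}\Big\},$$
so $B\in\mathcal R$.

Thus $\{B:B\in\mathcal R\text{ and } X\setminus B\in\mathcal R\}$ is a $\sigma$-algebra containing the open sets. So $\mu$ is inner regular at all Borel sets. Taking complements gives outer regularity.

For the final assertion of the theorem, apply this to the restriction of $\mu_\pi$ to an open set of finite measure. Inner regularity at an arbitrary Borel set $B$ then follows from $\mu_\pi(B)=\sup_{U\in\Upsilon}\mu_\pi(B\cap U)$. ∎

## 4. Infinite measures: proof of Theorem A

Given $\pi$, call a Borel set *tame* if it lies in an open set of finite $\mu_\pi$-measure. We begin with a criterion for a single operator; compare [8] for vector lattices.

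**Proposition 4.1.** *Suppose that $\mu=\mu_\pi$ is regular on every open set of finite measure. Then $\pi$ is regularly representable if and only if every countable union of tame sets that has finite $\mu$-measure is tame.*

*Proof.* Put $\nu(B)=\mu(B)$ if $B$ is tame, and $\nu(B)=\infty$ otherwise. By hypothesis,
$$\nu(B)=\inf\{\mu(V):V\supseteq B\text{ open}\}.$$
By (1), $\nu$ is therefore the only candidate for a regular representing measure. It agrees with $\mu$ on open sets and on relatively compact Borel sets. So it is a regular representing measure as soon as it is $\sigma$-additive.

Let $B$ be the disjoint union of Borel sets $B_n$. If some $B_n$ is not tame, or if $\mu(B)=\infty$, then $\nu(B)=\infty=\sum_n\nu(B_n)$. Otherwise $\sum_n\nu(B_n)=\mu(B)<\infty$, and this equals $\nu(B)$ exactly when $B$ is tame. Every countable union of tame sets is a disjoint countable union of tame sets, so the result follows. ∎

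**Lemma 4.2.** *Assume* (K).

*(i) If $D_n\downarrow0$ for all $n$, then there are $u\in E^+$ and $x_{n,k}\in D_n$ with $\sum_nx_{n,k}\le u/k$ for all $k\in\mathbb N$.*

*(ii) For every flow there are $u\in E^+$ and sequences $F^1,F^2,\dots$ of finite sets with $e_\emptyset-e[F^k]\le u/k$. In particular,* (T) *holds.*

*Under $(\mathrm K_\sigma)$, part (i) holds for decreasing sequences $D_n$, and part (ii) holds for flows on $\mathbb N$.*

*Proof.* For (i), apply the hypothesis to the countably many sets $k2^nD_n$, where $n,k\in\mathbb N$.

For (ii) and finite $G\subseteq I$, put
$$t_n(G)=\sum\{e_s:s\in I^n,\ s_n\notin G\}.$$
For fixed $n$, these are the tails of a summable family, so they decrease to $0$. When $I=\mathbb N$, it suffices to let $G$ run through the initial segments. For all $F$ and $N$,
$$e_\emptyset-\sum_{s\in F_1\times\dots\times F_N}e_s\le\sum_{n\le N}t_n(F_n).$$
Hence $e_\emptyset-e[F]\le\sum_nt_n(F_n)$. Now apply (i). ∎

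**Lemma 4.3.** *Suppose that every positive operator $C_c(\mathbb N\times Y_I)\to E$ is regularly representable. Let $(e_{n,i})_{i\in I}$ be summable for each $n$. Then there are finite sets $G_n\subseteq I$ with*
$$\sum_n\sum_{i\notin G_n}e_{n,i}<\infty.\tag{2}$$
*For $I=\mathbb N$, this implies $(\mathrm K_\sigma)$.*

*Proof.* For $f\in C_c(\mathbb N\times Y_I)^+$, put $\pi f=\sum_{n,i}f(n,i)e_{n,i}$. Only finitely many $n$ contribute, so this defines a positive operator. Let $\nu$ be its regular representing measure.

For finite $G\subseteq I$, the set $W_{n,G}=\{n\}\times(Y_I\setminus G)$ is compact and open. Hence $\nu(W_{n,G})=\sum_{i\notin G}e_{n,i}$. It follows that each point $(n,*)$ is null, and so $\mathbb N\times\{*\}$ is null.

By outer regularity, this set has an open neighbourhood $V$ of finite measure. For each $n$, $V$ contains some $W_{n,G_n}$. These sets are disjoint, so the sum in (2) is at most $\nu(V)$.

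Finally, suppose that $x_{n,k}\downarrow0$ as $k\to\infty$, for each $n$. Put $e_{n,k}=x_{n,k}-x_{n,k+1}$, and choose $k(n)$ larger than all elements of $G_n$. Then every $x_{n,k(n)}=\sum_{k\ge k(n)}e_{n,k}$ is bounded by the sum in (2). ∎

**Proof of Theorem A.** The implication (a)⇒(b) is trivial.

(c)⇒(a). Let $\mu=\mu_\pi$. By Lemma 4.2(ii) and Theorem B, Proposition 4.1 applies. Let $B=\bigcup_nB_n$, where each $B_n$ is tame and $\mu(B)<\infty$. Then
$$D_n=\{\mu(V\setminus B_n):V\supseteq B_n\text{ open},\ \mu(V)<\infty\}\downarrow0 .$$
Lemma 4.2(i) gives open sets $V_n\supseteq B_n$ with $\sum_n\mu(V_n\setminus B_n)<\infty$. Therefore
$$\mu\Big(\bigcup_nV_n\Big)\le\mu(B)+\sum_n\mu(V_n\setminus B_n)<\infty,\tag{3}$$
and $B$ is tame.

(b)⇒(c). The spaces $\mathbb N\times Y_I$ are $\sigma$-compact, so Lemma 4.3 applies to every infinite $I$. In particular, $(\mathrm K_\sigma)$ holds. It remains to show that every $D\downarrow0$ contains a sequence decreasing to $0$.

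First, every summable family $(e_i)_{i\in I}$ has only countably many nonzero terms. To see this, apply (2) with $e_{n,i}=e_i$, and call the resulting sum $u$. If $i\notin\bigcup_nG_n$, then $Ne_i\le u$ for all $N$, so $e_i=0$.

Now suppose that no countable downward directed subset of $D$ has infimum $0$. We construct an increasing chain $(C_\alpha)_{\alpha<\omega_1}$ of nonempty countable downward directed subsets of $D$, with infima $y_\alpha$. Start with a singleton, and take unions at limit stages.

Given $C_\alpha$, the element $y_\alpha$ is positive and nonzero, so it is not a lower bound of $D$. Choose $d\in D$ with $y_\alpha\not\le d$. Let $C_{\alpha+1}$ be a countable downward directed subset of $D$ containing $C_\alpha\cup\{d\}$. Then $y_{\alpha+1}\le y_\alpha$ and $y_{\alpha+1}\ne y_\alpha$.

The uncountably many nonzero elements $y_\alpha-y_{\alpha+1}$ have all their finite sums bounded by $y_0$. This contradicts the first observation.

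So $D$ has a countable downward directed subset with infimum $0$, and this subset contains a coinitial decreasing sequence. ∎

## 5. A fixed second countable space: proof of Theorem C

**Lemma 5.1.** *If all positive operators $C_c(X)\to E$ are regularly representable, then so are all positive operators $C_c(Z)\to E$, for every closed $Z\subseteq X$.*

*Proof.* Given a positive $\pi:C_c(Z)\to E$, let $\nu$ be the regular measure on $X$ representing $f\mapsto\pi(f|_Z)$. By (1), $\nu(X\setminus Z)=0$. So the restriction of $\nu$ to $Z$ is regular. It represents $\pi$, because every member of $C_c(Z)$ extends to a member of $C_c(X)$. ∎

**Lemma 5.2.** *Let $\mu$ be a finite measure on the Borel sets of a Polish space, and let $B$ be a Borel set. There is a flow on $\mathbb N$ with $e_\emptyset=\mu(B)$ such that every $e[F]$ is the measure of a compact subset of $B$.*

*Proof.* By the Lusin–Souslin theorems [5, Theorems 13.7 and 15.1], there are a closed set $Z\subseteq\mathbb N^{\mathbb N}$ and a continuous bijection $g:Z\to B$, and $g$ maps Borel sets to Borel sets. Let $Z_s$ be the set of points of $Z$ that extend $s$. Then $e_s=\mu(g(Z_s))$ is a flow. Since $g$ is injective,
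$$e[F]=\mu\Big(g\Big(Z\cap\prod_nF_n\Big)\Big),$$
and the set on the right is compact. ∎

**Proof of Theorem C.** The space $X$ and its open subsets are Polish.

*Necessity in (i).* Choose distinct points $x_n\in X'$ with no cluster point in $X$. Choose pairwise disjoint balls around them, with radii tending to $0$. These balls form a locally finite family. In the $n$th ball, take a sequence of distinct points different from $x_n$ and converging to $x_n$. These sequences together with their limits form a closed copy of $\mathbb N\times Y_{\mathbb N}$. Now apply Lemmas 5.1 and 4.3.

*Necessity in (ii).* The uncountable compact metrisable space $X'$ contains a Cantor set, and the Cantor set is homeomorphic to $Y_{\mathbb N}^{\mathbb N}$. Apply Lemmas 5.1 and 3.2.

*Sufficiency.* Let $\mu=\mu_\pi$, and let $V$ be open with $\mu(V)<\infty$. In case (ii) we assume $(\mathrm T_\sigma)$, and in case (i) it follows from Lemma 4.2. In both cases, Lemma 5.2 shows that $\mu$ is inner regular at all Borel subsets of $V$. In case (iii) the same is true, because $X$ is countable. Taking complements in $V$, we see that Proposition 4.1 applies in all three cases.

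If $X'$ is compact, choose $U\in\Upsilon$ containing it. All points outside $U$ are isolated, so $B\cup U$ is open for every $B$. Hence every Borel set of finite measure is tame. This settles (ii) and (iii).

In case (i), let $A$ be a Borel subset of an open set $V$ of finite measure. Lemmas 5.2 and 4.2(ii), applied to $V\setminus A$, give $u\in E^+$ and compact sets $K_k\subseteq V\setminus A$ with $\mu((V\setminus A)\setminus K_k)\le u/k$. So the open sets $W_k=V\setminus(K_1\cup\dots\cup K_k)$ contain $A$ and satisfy $\mu(W_k\setminus A)\downarrow0$.

Thus every tame set is approximated from outside by a *sequence* of open sets. Given tame sets $B_n$, the sequential form of Lemma 4.2(i) now yields open sets $V_n\supseteq B_n$ with $\sum_n\mu(V_n\setminus B_n)<\infty$. If $\mu(\bigcup_n B_n)<\infty$, estimate (3) shows that $\bigcup_nB_n$ is tame. ∎

## 6. Operators on $C_0(X)$: proof of Theorem D

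Let $\pi:C_0(X)\to E$ be positive. Let $\mu$ be the quasi-regular measure representing its restriction to $C_c(X)$.

(i) For $f\in C_0(X)^+$, put $f_k=(f-k^{-2})^+\in C_c(X)$. Then $f_k\uparrow f$ and
$$0\le f-f_k=\min(f,k^{-2})\le\sqrt f/k .$$
Hence $0\le\pi f-\pi f_k\le\pi(\sqrt f)/k$, and so $\pi f_k\uparrow\pi f$. Monotone convergence gives $\pi f=\int f\,d\mu$.

(ii) Assume (L). Enumerate $\Upsilon$ as $(U_\alpha)_{\alpha<\gamma}$, for an ordinal $\gamma$. Put $W_\alpha=\bigcup_{\beta<\alpha}U_\beta$ and $P_\alpha=U_\alpha\setminus W_\alpha$. By transfinite induction,
$$\mu(W_\alpha)=\sum_{\beta<\alpha}\mu(P_\beta)\qquad(\alpha\le\gamma).$$
The limit step uses inner regularity at $W_\alpha$: each of its compact subsets lies in an earlier $W_\beta$. In particular, $\mu(X)=\sum_\alpha\mu(P_\alpha)$.

Choose $g_\alpha$ with $\overline{U_\alpha}\prec g_\alpha$. Let $c\in c_0(I)^+$, where $I=\{\alpha:\alpha<\gamma\}$ is regarded as a discrete set. The function $f=\sup_\alpha c_\alpha g_\alpha$ is a uniform limit of finite suprema, so it lies in $C_0(X)$. Since $f\ge c_\alpha$ on $P_\alpha$, part (i) gives $\sum_\alpha c_\alpha\mu(P_\alpha)\le\pi f$. By (L), $\mu(X)<\infty$.

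Conversely, let $(e_i)_{i\in I}$ satisfy the hypothesis of (L). The formula $\pi c=\sum_ic_ie_i$, for $c\ge0$, defines a positive operator on $c_0(I)$. By (1), its measure has total mass $\sum_ie_i$. So this sum is finite if the measure is.

(iii) Sufficiency follows from (i), (ii) and Theorem B. For necessity, compact spaces $X$ give (T) by Theorem B. By (1), a regular representing measure has the same total mass as $\mu$, so (ii) gives (L). ∎

## 7. Checking the conditions

Call a vector topology on $E$ *Lebesgue* if it is Hausdorff and every net decreasing to $0$ converges to $0$. It need not be locally convex.

**Proposition 7.1.**

*(i) If $E$ has a Lebesgue topology, then* (T) *holds.*

*(ii) If $E$ has a complete metrisable Lebesgue topology in which $E^+$ is closed, then* (K) *holds.*

*(iii) Suppose that $E$ has a vector topology in which order intervals are bounded, and in which bounded upward directed subsets of $E^+$ are order bounded. Then* (L) *holds.*

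*Proof.* (i) For a flow, the net $e_\emptyset-e[F]$ converges to $d=e_\emptyset-\sup_Fe[F]$. Let $W$ be a closed neighbourhood of $0$. Choose neighbourhoods $W_n$ of $0$ with $W_1+\dots+W_n\subseteq W$ for all $n$.

Write $a_0=e_\emptyset$ and $a_n=\sum_{s\in F_1\times\dots\times F_n}e_s$. For fixed $F_1,\dots,F_{n-1}$, the difference $a_{n-1}-a_n$ decreases to $0$ as $F_n$ grows. So, given any sequence $F^0$ of finite sets, we can choose $F_n\supseteq F_n^0$ recursively with $a_{n-1}-a_n\in W_n$. Then
$$e_\emptyset-e[F]=\lim_n(a_0-a_n)\in W.$$
The net thus lies cofinally in $W$, so $d\in W$. As $W$ was arbitrary, $d=0$.

(ii) Choose $x_n\in D_n$ within distance $2^{-n}$ of $0$, for a complete invariant metric. The series $\sum_n x_n$ converges. Since $E^+$ is closed, its sum dominates every $x_n$.

(iii) Let $(e_i)$ satisfy the hypothesis of (L), and let $a_n=\sum_{i\in G_n}e_i$ be any sequence of finite subsums. Put $c_i=\max\{n^{-1/2}:i\in G_n\}$, with $\max\emptyset=0$. Then $c\in c_0(I)^+$. With $u=\sum_ic_ie_i$ we have $a_n/n\in n^{-1/2}[0,u]$, so $a_n/n\to0$. Hence the set of finite subsums is topologically bounded, and therefore order bounded. ∎

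**Recovering the earlier theorems.** If the order continuous positive functionals separate the points of $E$, their weak topology is Lebesgue. So normal spaces satisfy (T), and Theorem B yields the representations in [2, Theorems 5.4 and 5.6]. For a quasi-perfect space, part (iii) applies to the weak topology of all positive functionals. So Theorem D contains [2, Theorem 6.8].

**Example 7.2 (the extensions are strict).** Let $0\le p<1$, and let $E=L^p([0,1];H_d)$. Here $H_d$ is the space of Hermitian $d\times d$ matrices with the positive semidefinite order.

The usual topology of $E$ is complete and metrisable, the cone is closed, and order intervals are bounded. Bounded increasing nets in $E^+$ converge. In the scalar case this follows from monotone convergence, and the matrix case follows by polarisation. So $E$ is monotone complete, and by Proposition 7.1 it satisfies (K), (T) and (L).

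However, $E$ has no nonzero positive functional. Indeed, positive functionals on $L^p[0,1]$ are continuous and hence zero, and the subspaces $L^p[0,1]\cdot\xi\xi^*$, for $\xi\in\mathbb C^d$, span $E$. So none of the theorems of [2] applies. For $d\ge2$ the space is not a lattice, so [8, 14] do not apply either.

For ordered Banach spaces, Theorem A takes a simple form.

**Corollary 7.3.** *Let $E$ be a monotone complete ordered Banach space, with closed cone and with a norm that is monotone on $E^+$. The following are equivalent.*

*(a) For every $X$, every positive operator $C_c(X)\to E$ is regularly representable.*

*(b) This holds for $X=\mathbb R$.*

*(c) Every net decreasing to $0$ converges to $0$ in norm.*

*Proof.* Proposition 7.1(ii) and Theorem A give (c)⇒(a), and (a)⇒(b) is trivial.

Assume (b). By Theorem C, $(\mathrm K_\sigma)$ holds. If $x_j\downarrow0$, Lemma 4.2(i) gives $u$ such that, for each $k$, some $x_j$ is at most $u/k$. Hence $\|x_j\|\to0$. So all decreasing sequences in $E^+$ converge.

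A net decreasing to $0$ is then Cauchy, since otherwise it would contain a decreasing sequence that is not Cauchy. As the cone is closed, its limit is its infimum. ∎

This applies to all Dedekind complete Banach lattices. It also shows that (b) fails for the self-adjoint part of every infinite-dimensional von Neumann algebra, because such an algebra has a sequence of nonzero projections decreasing to $0$. So the local regularity in [2, Theorem 5.6] cannot be improved to regularity. Here is a concrete instance.

**Example 7.4 (periodisation).** Define $\pi:C_c(\mathbb R)\to L^\infty[0,1]$ by
$$(\pi f)(t)=\sum_{n\in\mathbb Z}f(t+n).$$
Suppose that $\nu$ is a regular representing measure. By (1), every point is null, so $\nu(\mathbb Z)=0$.

Let $V\supseteq\mathbb Z$ be open, and let $N\in\mathbb N$. Some $f\prec V$ equals $1$ near each of $1,\dots,N$, and then $\|\pi f\|_\infty\ge N$. So $\nu(V)=\infty$ for every such $V$. This contradicts outer regularity at $\mathbb Z$.

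**Example 7.5 (an independence result).** Let $\mathfrak b$ be the least size of a subset of $\mathbb N^{\mathbb N}$ that is unbounded under eventual domination. Then $\mathbb R^J$ satisfies $(\mathrm K_\sigma)$ if and only if $|J|<\mathfrak b$.

Suppose first that $|J|<\mathfrak b$, and that $x_{n,k}\downarrow0$ as $k\to\infty$ for each $n$. Choose $\varphi$ that eventually dominates each of the functions $n\mapsto\min\{k:x_{n,k}(j)\le1\}$, for $j\in J$. Then $(x_{n,\varphi(n)})_n$ is pointwise bounded.

Conversely, let $(g_j)_{j\in J}$ be an unbounded family. Put $x_{n,k}(j)=n$ if $k<g_j(n)$, and $x_{n,k}(j)=0$ otherwise. If $(x_{n,\varphi(n)})_n$ were pointwise bounded, then $\varphi$ would eventually dominate every $g_j$.

By Theorem C, the statement "every positive operator $C_c(\mathbb R)\to\mathbb R^{\omega_1}$ is regularly representable" is therefore equivalent to $\mathfrak b>\aleph_1$. It is independent of ZFC.

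## References

1. M. de Jeu and X. Jiang, *Order integrals*, Positivity 26 (2022), Paper No. 32.
2. M. de Jeu and X. Jiang, *Riesz representation theorems for positive linear operators*, Banach J. Math. Anal. 16 (2022); arXiv:2104.12153.
3. M. de Jeu and X. Jiang, *Riesz representation theorems for vector lattices and Banach lattices of regular operators*, arXiv:2508.12568.
4. A. Kalauch and O. van Gaans, *Pre-Riesz Spaces*, De Gruyter, 2019.
5. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
6. S. S. Khurana, *Lattice-valued Borel measures*, Rocky Mountain J. Math. 6 (1976), 377–382.
7. W. A. J. Luxemburg and A. C. Zaanen, *Riesz Spaces I*, North-Holland, 1971.
8. T. V. Panchapagesan and S. V. Palled, *On vector lattice-valued measures II*, J. Austral. Math. Soc. Ser. A 40 (1986), 234–252.
9. B. Z. Vulikh, *Introduction to the Theory of Partially Ordered Spaces*, Wolters-Noordhoff, 1967.
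10. J. D. M. Wright, *Stone-algebra-valued measures and integrals*, Proc. London Math. Soc. (3) 19 (1969), 107–122.
11. J. D. M. Wright, *Vector lattice measures on locally compact spaces*, Math. Z. 120 (1971), 193–203.
12. J. D. M. Wright, *The measure extension problem for vector lattices*, Ann. Inst. Fourier 21 (1971), no. 4, 65–85.
13. J. D. M. Wright, *Measures with values in a partially ordered vector space*, Proc. London Math. Soc. (3) 25 (1972), 675–688.
14. J. D. M. Wright, *An algebraic characterization of vector lattices with the Borel regularity property*, J. London Math. Soc. (2) 7 (1973), 277–285.
15. W. Wils, *The ideal center of partially ordered vector spaces*, Acta Math. 127 (1971), 41–77.
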